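\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\newcommand{\mk}[1]{\underline{#1\,#1}}
\newcommand\rk{\noindent{\sc Remark.} }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{A short construction of $2$-regular leaves for block size four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Dukes and Feng proved that if $n \equiv 0$ or $3 \pmod{12}$ and $n>10^7$, then every $2$-regular graph of order $n$ is the leave of a maximum packing of $4$-cliques in $K_n$. We give a short, computer-free proof, valid for $n \ge 6 \cdot 10^6$. The only design existence theorem it quotes is Hanani's theorem for block size four. All cycle lengths are treated at once, by applying one kind of switch to a leave made of triangles. If two known small packings are also used, the bound drops to $n>21060$.
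\end{abstract}

\maketitle
\hrule

\section{Introduction}

A \emph{packing} of order $n$, in this paper, is a family of $4$-subsets of an $n$-set, called \emph{blocks}, which covers each pair of points at most once. The pairs lying in no block are the edges of a graph, the \emph{leave}. We write MP$(n,4)$ for a packing of order $n$ with as many blocks as possible. When $3 \mid n$, every degree in the leave is $2 \pmod 3$, so a packing with a $2$-regular leave is automatically maximum. Counting pairs shows that such a packing requires $n \equiv 0,3 \pmod{12}$. The question is which $2$-regular graphs occur.

For block size three, leaves with all degrees $0$ or $2$ were determined by Colbourn and Rosa \cite{CR}. For block size four, a leave consisting of triangles comes from the designs of Hanani \cite{Hanani}. A single cycle was obtained by Colbourn and Ling \cite{CL}, and a union of $4$-cycles by Dukes, Feng and Ling \cite{DFL}. General decomposition theorems \cite{BKLO,Keevash} give every $2$-regular leave for sufficiently large admissible $n$, but do not state a numerical threshold.

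Chang, Dukes and Feng \cite[Theorem 4.4]{CDF} showed that $n>10^7$ suffices. Theirs is the only earlier proof with an explicit bound that we know of. It starts from packings realizing all $110$ possible $2$-regular leaves on $24$ points, most of them found by computer, and from several further small packings. Existence theorems for non-uniform and holey group divisible designs are then used to treat cycle lengths in $\{3,4,5\}$, lengths divisible by three, and successively more general mixtures.

Here we reprove their theorem, with the bound $n \ge 6\cdot 10^6$, as Theorem~\ref{main}. We borrow two ideas from \cite{CDF}: giving weight three to a truncated transversal design, and joining cycles by means of an ingredient with a hexagon in its leave. The second was adapted there from \cite{CL}. The new point is that the switch which turns two triangles into a hexagon can also \emph{split} cycles, when it is applied to several pairs of triangles at once. In fact it produces every $2$-regular graph, so short cycles need no ingredients of their own.

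Section~2 recalls the little design theory that is required. Section~3 builds two packings containing the switch. In Section~4 we locate the switches needed for a given graph, assign them to different blocks of a template, and deduce the theorem. Section~5, on which nothing else depends, lowers the bound.

\section{Background}

\subsection{Group divisible designs}

A $K$-GDD consists of a set of points, a partition of it into \emph{groups}, and a family of blocks with sizes in $K$. Two points in the same group lie in no block, and any other two points lie in exactly one. The \emph{type} $g^k$ indicates $k$ groups of size $g$. Thus a $4$-GDD of type $3^k$ is a packing with leave $kC_3$.

\begin{thm}[Hanani, \cite{Hanani}]
For each positive integer $v \equiv 1,4 \pmod{12}$, there is a packing of order $v$ which covers every pair.
\end{thm}

Take $v=3k+1$ and delete one point. The blocks through that point become groups, and we obtain the following.

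\begin{cor}
\label{triangles}
There is a $4$-GDD of type $3^k$ for each positive integer $k \equiv 0,1 \pmod 4$.
\end{cor}

We also use a classical design on $14$ points. The differences of $\{0,1,4,6\}$ are $\pm 1,\dots,\pm 6$, once each. Hence its translates in $\Z_{14}$ form a $4$-GDD of type $2^7$ with groups $\{p,p+7\}$.

\subsection{Transversal designs}

A TD$(k,m)$ is a $k$-GDD of type $m^k$. Two standard examples are needed.

First, let $R=\F_3 \times \F_4$, and choose $\lambda \in R$ such that $\lambda$ and $\lambda-1$ are units. Any two coordinates of
\begin{equation}
\label{td12}
(a,\;b,\;a+b,\;a+\lambda b), \qquad a,b \in R,
\end{equation}
determine $a$ and $b$. These quadruples therefore define a TD$(4,12)$, and one of them is $(0,0,0,0)$. This is MacNeish's product construction \cite{MacNeish}.

Second, suppose $m$ is coprime to $k!$, and fix any $f_0,\dots,f_k \in \Z_m$. Since the nonzero differences among $0,\dots,k$ are units modulo $m$, the sets
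\begin{equation}
\label{lines}
\{(i,\;a+bi+f_i): 0 \le i \le k\}, \qquad a,b \in \Z_m,
\end{equation}
are the blocks of a TD$(k+1,m)$ with groups $\{i\} \times \Z_m$. We call $b$ the \emph{slope} of the block.

\section{One hexagon}

The next proof combines Wilson's weighting construction \cite{Wilson} with the familiar device of replacing a subdesign by a permuted copy.

\begin{lemma}
\label{hexagon}
For $k=56$ and $k=57$, there is a packing of order $3k$ with leave $C_6 \cup (k-2)C_3$.
\end{lemma}

\begin{proof}
Start with the $4$-GDD of type $2^7$ on $\Z_{14}$. For each of its blocks $B$, place the transversal design (\ref{td12}) on $B \times R$. This gives a $4$-GDD of type $24^7$ with groups $\{p,p+7\} \times R$. Identify $p$ with $(p,0)$. The original $14$ blocks are then among the new blocks.

If $k=56$, fill each group with a $4$-GDD of type $3^8$. If $k=57$, adjoin a set $W$ of three new points, and fill the union of each group and $W$ with a $4$-GDD of type $3^9$ having $W$ as a group. In either case, label the fillings so that $p$ and $p+7$ lie in a common group of size three. We now have a packing with leave $kC_3$, in which the seven pairs $\{p,p+7\}$ belong to seven different triangles.

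The $14$ original blocks cover exactly the pairs in $\Z_{14}$ other than these seven. Replace these blocks by their images under the transposition of $0$ and $1$. The only effect on the leave is that $\{0,7\}$ and $\{1,8\}$ are replaced by $\{1,7\}$ and $\{0,8\}$. This turns two triangles into a hexagon.
\end{proof}

\section{Arbitrary cycle lengths}

Let $G$ be a $2$-regular graph of order $3u$. Call a partition of $V(G)$ into triples $T_1,\dots,T_u$ \emph{good} if, for all $s \ne t$, one of the following holds:
\begin{itemize}
\item no edge of $G$ joins $T_s$ to $T_t$; or
\item exactly two edges of $G$ join $T_s$ to $T_t$, these edges are disjoint, and $|s-t| \le 4$.
\end{itemize}
In the second case we say that $s$ and $t$ are \emph{linked}. Each linked pair will receive one switch. The idea behind the definition is the usual description of a map by permutations, as in \cite{JS}, with triples as vertices, links as edges and the cycles of $G$ as faces. No facts about maps are needed.

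\begin{lemma}
\label{partition}
Every $2$-regular graph of order divisible by three has a good partition.
\end{lemma}

\begin{proof}
Pair off cycles of length $1 \pmod 3$ with cycles of length $2 \pmod 3$ for as long as possible. The unpaired cycles of these two kinds all have the same residue, so their number is a multiple of three. The cycles can thus be divided into families whose lengths modulo $3$ are
\[
(0), \qquad (1,2), \qquad (2,2,2) \qquad \text{or} \qquad (1,1,1).
\]
Good partitions of disjoint graphs can be listed one after another, so we may assume that $G$ is a single family.

Table~\ref{seeds} gives good partitions of five small graphs. Each cycle is written as a cyclic word, with the label $s$ standing for a vertex of $T_s$. In each row, every label occurs three times. Two distinct labels that are adjacent anywhere in a row differ by at most $4$ and are adjacent exactly twice, in two different cycles. Underlining indicates a \emph{marked} edge.

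\begin{table}[htbp]
\begin{tabular}{c|lll}
lengths & \multicolumn{3}{c}{cycles} \\
\hline
$3$ & $(1\,\mk{1})$ & & \\[2pt]
$4,5$ & $(1\,\mk{2}\,3)$ & $(1\,1\,2\,\mk{3})$ & \\[2pt]
$5,5,5$ & $(1\,\mk{3}\,2\,4)$ & $(1\,\mk{4}\,2\,5)$ & $(1\,\mk{5}\,2\,3)$ \\[2pt]
$4,4,4$ & $(1\,3\,2\,4)$ & $(1\,2\,\mk{3})$ & $(1\,2\,\mk{4})$ \\[2pt]
$4,7,7$ & $(2\,3\,\mk{4})$ & $(1\,1\,2\,3\,6\,\mk{5})$ & $(1\,2\,4\,3\,\mk{6}\,5)$
\end{tabular}
\medskip
\caption{Five good partitions}
\label{seeds}
\end{table}

The graph $G$ arises from one of these rows by lengthening cycles that have a marked edge by multiples of three. For residues $(1,1,1)$, use the fourth row if $G$ contains a $4$-cycle, and the fifth row otherwise.

Among the cycles that are still too short, choose the one whose marked edge has the smallest label $s$. Let $t$ be the first unused label. Subdivide that edge with three vertices labelled $t$, and move the mark as shown:
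\[
\mk{s} \quad \longrightarrow \quad s\,t\,\mk{t}\,s.
\]
This creates two disjoint edges between $T_s$ and $T_t$, and changes no other edge between distinct triples.

At every stage, the marked edges of the cycles that are still too short have distinct labels, all among the three largest in use. This holds in the table, and it persists because we always replace the smallest such label. Hence $t-s \le 3$, and the partition remains good. Repeat until all cycles have the required lengths.
\end{proof}

\begin{ex}
For $C_7 \cup C_8$, two steps from the second row give $(1\,2\,4\,4\,4\,2\,3)$ and $(1\,1\,2\,3\,5\,5\,5\,3)$. The linked pairs are $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, $\{2,4\}$ and $\{3,5\}$.
\end{ex}

Each packing in Lemma~\ref{hexagon} supplies only one switch, so we want a template that separates the linked pairs. Call a pair of integers $\{s,t\}$ \emph{close} if $1 \le |s-t| \le 4$.

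\begin{lemma}
\label{template}
Let $u \equiv 0,1 \pmod 4$ and $u \ge 2 \cdot 10^6$. There is a $\{56,57\}$-GDD on $\{1,\dots,u\}$, with all group sizes $0$ or $1 \pmod 4$, in which every close pair lies in a block and no block contains two close pairs.
\end{lemma}

\begin{proof}
The interval $[u/57,u/56]$ has length $u/3192>600$, so it contains $50$ consecutive terms of the progression $1 \pmod{12}$. A prime $p \ge 5$ divides at most $\lceil 50/p \rceil$ of them, and the sum of these bounds over the primes $5 \le p \le 53$ is
\[
10+8+5+4+3+3+3+2+2+2+2+2+2+1=49.
\]
So one of the terms, say $m$, is coprime to $56!$. We have $m>35000$ and $u=56m+r$, where $0 \le r \le m$ and $r \equiv u \pmod 4$.

Take the TD$(57,m)$ given by (\ref{lines}), with $f_0,\dots,f_{56}$ to be chosen below. Represent $\Z_m$ by $0,\dots,m-1$, and delete the points $(56,x)$ with $x \ge r$. What remains is a $\{56,57\}$-GDD with $56$ groups of size $m$ and, if $r>0$, one of size $r$. Number its points $1,\dots,u$ in increasing order of $57x+i$, where $(i,x)$ denotes a point.

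Suppose $(i,x)$ and $(j,y)$ form a close pair, in this order, and put $d=57(y-x)+j-i$. At most one deleted point lies between them. Thus either $1 \le d \le 4$, or else $d=5$ and $52 \le i \le 55$. In particular $i \neq j$, so the pair lies in a block. Call $(i,d)$ the \emph{shape} of the pair. There are at most $57 \cdot 4+4=232$ shapes. The shape determines $j$ and $y-x$, and hence the slope
\begin{equation}
\label{slope}
b=\frac{y-x+f_i-f_j}{j-i} \in \Z_m
\end{equation}
of the block containing the pair.

Since $j-i \equiv d \pmod{57}$ and $1 \le d \le 5$, different shapes have different sets $\{i,j\}$. So equality of the slopes of two given shapes is a linear equation in $f_0,\dots,f_{56}$ in which some variable has a unit coefficient. It holds for a fraction $1/m$ of all choices of these variables. As $\binom{232}{2}=26796<m$, some choice gives distinct slopes to all shapes.

With this choice, two close pairs in one block have the same shape, and so meet the same two groups. A block meets each group at most once, so the two pairs coincide.
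\end{proof}

\begin{thm}
\label{main}
Let $n \equiv 0,3 \pmod{12}$ and $n \ge 6 \cdot 10^6$. Every $2$-regular graph $G$ of order $n$ is the leave of an MP$(n,4)$.
\end{thm}

\begin{proof}
Put $u=n/3$, so that $u \equiv 0,1 \pmod 4$. Take a good partition $T_1,\dots,T_u$ of $G$ from Lemma~\ref{partition}, and the GDD on $\{1,\dots,u\}$ from Lemma~\ref{template}. For each group or block $S$ of this GDD, place a packing on $V_S=\bigcup_{s \in S} T_s$ as follows.
\begin{itemize}
\item
If $S$ contains no linked pair, use a $4$-GDD with groups $T_s$, $s \in S$, from Corollary~\ref{triangles}.
\item
Otherwise, since linked pairs are close, $S$ is a block containing exactly one linked pair $\{s,t\}$. Write $T_s=\{x,y,z\}$ and $T_t=\{x',y',z'\}$, where $xx'$ and $yy'$ are the two edges of $G$ between these triples. Use Lemma~\ref{hexagon}, labelled so that the leave consists of the hexagon $(x,x',z',y',y,z)$ and triangles on the other triples. The only pairs inside a triple that this packing covers are $xy$ and $x'y'$.
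\end{itemize}
We check that these blocks together cover every non-edge of $G$ exactly once, and no edge of $G$.

Two vertices from different triples lie together in exactly one $V_S$. The packing there covers the pair once if it is a non-edge of $G$, and not at all if it is an edge.

Now fix a triple $T_s$. Form a multigraph $M$ on $T_s$ from the edges of $G$ inside $T_s$ together with the covered pairs inside $T_s$, counted with multiplicity. There is one covered pair $xy$ for each $t$ linked to $s$, and it takes the place of the two edges $xx'$ and $yy'$ from $T_s$ to $T_t$. Every vertex therefore has the same degree in $M$ as in $G$. So $M$ is a loopless $2$-regular multigraph on three vertices, and must be a triangle. That is, each pair in $T_s$ is either an uncovered edge of $G$ or a non-edge covered exactly once.

The blocks thus form a packing with leave $G$, which is maximum because $G$ is $2$-regular.
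\end{proof}

\section{Smaller orders}

The size of the bound in Theorem~\ref{main} comes from the numbers $56$ and $57$. Smaller versions of Lemma~\ref{hexagon} are known: packings of orders $24$ and $27$ with leaves $C_6 \cup 6C_3$ and $C_6 \cup 7C_3$ are given in \cite[Lemmas 3.1 and 3.2]{CDF}. Substituting these two packings gives a much better bound.

\begin{prop}
The conclusion of Theorem~\ref{main} holds for all $n \equiv 0,3 \pmod{12}$ with $n>21060$.
\end{prop}

\begin{proof}
It is enough to prove Lemma~\ref{template} for $u>7020$ with block sizes $8$ and $9$. The interval $[u/9,u/8]$ has length $u/72>36$, so it contains three consecutive terms of the progression $1 \pmod{12}$. One of them, $m$, is coprime to $35$ and hence to $8!$, and $m>780$.

Truncate and number a TD$(9,m)$ as before, with $8,9$ in place of $56,57$. The case $d=5$ now requires $4 \le i \le 7$, so there are at most $9 \cdot 4+4=40$ shapes, and $\binom{40}{2}=780<m$. The only change is that two shapes may have the same set $\{i,j\}$, in opposite orders. Then $y-x=0$ for one of them and $y-x=1$ for the other. By (\ref{slope}), their slopes differ by $\pm 1/(j-i) \ne 0$ for every choice of $f_0,\dots,f_8$. The rest of the argument is unchanged.
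\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLO}
B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, Edge-decompositions of graphs with high minimum degree, \emph{Adv. Math.} 288 (2016), 337--385.

\bibitem{CDF}
Y.~Chang, P.J.~Dukes and T.~Feng, Leaves for packings with block size four, \emph{Australas. J. Combin.} 80 (2021), 281--304. Statements and numbering are quoted from arXiv:1905.12151.

\bibitem{CL}
C.J.~Colbourn and A.C.H.~Ling, Balanced sampling plans with block size four excluding contiguous units, \emph{Australas. J. Combin.} 20 (1999), 37--46.

\bibitem{CR}
C.J.~Colbourn and A.~Rosa, Quadratic leaves of maximal partial triple systems, \emph{Graphs Combin.} 2 (1986), 317--337.

\bibitem{DFL}
P.J.~Dukes, T.~Feng and A.C.H.~Ling, Matching divisible designs with block size four, \emph{Discrete Math.} 339 (2016), 790--799.

\bibitem{Hanani}
H.~Hanani, The existence and construction of balanced incomplete block designs, \emph{Ann. Math. Statist.} 32 (1961), 361--386.

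\bibitem{JS}
G.A.~Jones and D.~Singerman, Theory of maps on orientable surfaces, \emph{Proc. London Math. Soc.} (3) 37 (1978), 273--307.

\bibitem{Keevash}
P.~Keevash, The existence of designs, arXiv:1401.3665.

\bibitem{MacNeish}
H.F.~MacNeish, Euler squares, \emph{Ann. of Math.} (2) 23 (1922), 221--227.

\bibitem{Wilson}
R.M.~Wilson, Constructions and uses of pairwise balanced designs, \emph{Math. Centre Tracts} 55 (1974), 18--41.

\end{thebibliography}

\end{document}
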